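\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\numberwithin{equation}{section}

\begin{document}

\title[Extremal functions]{Extremal functions in de Branges spaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Carneiro and Littmann on optimal majorants and minorants of exponential type for $e^{-\lambda|x|}$ in the metric $L^1(\R,|E(x)|^{-2}\,\dd x)$, where $E=A-iB$ is a Hermite-Biehler function. Both extremal functions come from one Newton series with nonnegative coefficients. Their optimality follows by deforming the weight until it concentrates at the zeros of $A$ or of $B$. The argument uses neither P\'olya frequency functions nor orthogonal expansions in the de Branges space $\HH(E)$. It removes the hypothesis $A,B\notin\HH(E)$ and applies equally to the Gaussian.
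\end{abstract}

\maketitle

\section{Introduction}

Holt and Vaaler \cite{HV} discovered that the Beurling-Selberg extremal problem for the signum function can be solved for the weights that occur in de Branges' theory of Hilbert spaces of entire functions \cite{B}. Carneiro and Littmann \cite{CL} solved the corresponding problem for $e^{-\lambda|x|}$, and used the solution to treat a large class of radial functions in Euclidean space. Our aim is to prove their main result, \cite[Theorem 1]{CL}, by a shorter and more elementary route.

\subsection{The extremal problem}
We keep the notation of \cite{CL}. Let $\U=\{z\in\C;\ \im z>0\}$. An analytic function on $\U$ is of \emph{bounded type} if it is a quotient of two bounded analytic functions. The \emph{mean type} of such a function, and the \emph{exponential type} of an entire function, are respectively
\[
v(F)=\limsup_{y\to\infty}\frac{\log|F(iy)|}{y}
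\qquad\text{and}\qquad
\tau(F)=\limsup_{|z|\to\infty}\frac{\log|F(z)|}{|z|},
\]
and we set $\tau(0)=0$. For entire $F$ we write $F^*(z)=\overline{F(\overline z)}$, and we call $F$ \emph{real entire} if $F=F^*$.

\smallskip

An entire function $E$ with $|E^*|<|E|$ in $\U$ is a \emph{Hermite-Biehler function}. It splits as $E=A-iB$, where
\[
A=\tfrac12(E+E^*)\qquad\text{and}\qquad B=\tfrac i2(E-E^*)
\]
are real entire. The de Branges space $\HH(E)$ consists of the entire functions $F$ with $F/E\in L^2(\R)$ for which $F/E$ and $F^*/E$ have bounded type and nonpositive mean type in $\U$. On the real diagonal its reproducing kernel is
\begin{equation}\label{K}
K(x,x)=\frac{B'(x)A(x)-A'(x)B(x)}{\pi}.
\end{equation}
The Hilbert space will play no role below, and the reader may take \eqref{K} as a definition. The hypotheses on $E$ are these:
\begin{enumerate}
\item[(P1)] $E$ is of bounded type in $\U$;
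\item[(P2)] $E(x)\neq0$ for all $x\in\R$;
\item[(P3)] $z\mapsto E(iz)$ is real entire, that is, $E^*(z)=E(-z)$.
\end{enumerate}
By Krein's theorem, recalled in \S\ref{prelim}, (P1) implies that $\tau(E)$ is finite.

\begin{theorem}\label{main}
Let $E$ be a Hermite-Biehler function with properties {\rm (P1)--(P3)}, and let $\lambda>0$ be such that $e^{-\lambda|x|}\,|E(x)|^{-2}$ is integrable on $\R$. Then both sums below converge, and the following hold.
\begin{enumerate}
\item[(i)] Every entire function $L$ with $\tau(L)\le2\tau(E)$ and $L(x)\le e^{-\lambda|x|}$ on $\R$ satisfies
\begin{equation}\label{minor}
\int_{-\infty}^\infty L(x)\,|E(x)|^{-2}\,\dd x\le\sum_{A(\xi)=0}\frac{e^{-\lambda|\xi|}}{K(\xi,\xi)},
\end{equation}
and some such function $L=L_\lambda$ gives equality.
\smallskip
\item[(ii)] Every entire function $M$ with $\tau(M)\le2\tau(E)$ and $M(x)\ge e^{-\lambda|x|}$ on $\R$ satisfies
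\begin{equation}\label{major}
\int_{-\infty}^\infty M(x)\,|E(x)|^{-2}\,\dd x\ge\sum_{B(\xi)=0}\frac{e^{-\lambda|\xi|}}{K(\xi,\xi)},
\end{equation}
and some such function $M=M_\lambda$ gives equality.
\end{enumerate}
\end{theorem}

In \cite{CL} this is proved under the further hypothesis (P4) that $A,B\notin\HH(E)$, which we shall not need.

\subsection{Earlier work and the present method}
The extremal functions of \cite{CL} are built by writing $1/A^2$ and $1/B^2$ as Laplace transforms. Their properties rest on the Hirschman-Widder theory \cite{HW} of the sign changes and decay of P\'olya frequency functions and their derivatives, with separate arguments for the minorant, the majorant and the cases of low degree. Optimality is then obtained by factoring nonnegative functions as $UU^*$ with $U\in\HH(E)$, and applying de Branges' theorem on orthogonal bases \cite[Theorem 22]{B}. The later papers \cite{CG,CL2}, on odd functions and on the Gaussian, also rest on frequency functions and on the Hilbert space $\HH(E)$. We replace both halves of this scheme.

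\smallskip

For the construction (Section \ref{interp}) we expand $e^{-\lambda\sqrt u}$ in a Newton series in the variable $u=x^2$. The coefficients are nonnegative and their sum is at most $1$. This gives the convergence, the exponential type and the size of the error at once.

Hermite interpolation is a classical tool in one-sided approximation by polynomials \cite{BD}, and the preservation of complete monotonicity in Lemma \ref{step} is known; see Cohn and Kumar \cite[Section 2]{CK}. The work closest to our construction is that of Cohn and de Courcy-Ireland \cite{CD}. They minorize the Gaussian by a limit of Hermite interpolants in the variable $x^2$ at Bessel zeros, and they point out that their method reproves Gaussian extremal results of \cite{CL2}. They pass to the limit by expanding the Cauchy kernel at nodes of quadratic growth, and they quote a quadrature formula for Bessel zeros. We instead control the series by evaluating it at a point to the left of all the nodes. This device is familiar from Bernstein's theorem on absolutely monotone functions, and it is used for equally spaced nodes in \cite{LMZ}.

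\smallskip

For optimality (Section \ref{weights}) we use the measures
\begin{equation}\label{sigma}
\dd\sigma_t(x)=\frac{t\,\dd x}{A(x)^2+t^2B(x)^2}\qquad(0<t\le1).
\end{equation}
They start from $\dd\sigma_1=|E|^{-2}\,\dd x$ and concentrate at the zeros of $A$ as $t\to0$, while the integral of a competing function $L$ does not depend on $t$. It is therefore enough to integrate the inequality $L(x)\le e^{-\lambda|x|}$ against $\sigma_t$ and let $t\to0$.

These measures are classical: $t^{-1/2}(A-itB)$ generates the same de Branges space as $E$, and the limit $t\to0$ is the usual passage to a Clark measure \cite{Cl}. The Hardy space point of view on $F/E^2$ appears in the work of Gon\c{c}alves \cite{G} and of Littmann and Spanier \cite{LS}. What we add is the observation that this deformation settles the extremal problem directly, with no general quadrature formula.

\smallskip

Apart from Hadamard's factorization theorem, the results we quote are the three classical facts listed in \S\ref{prelim}.

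\section{Interpolation of completely monotone functions}\label{interp}

\subsection{Divided differences}
We call $\varphi:[0,\infty)\to\R$ \emph{completely monotone} if it is continuous on $[0,\infty)$, smooth on $(0,\infty)$, and $(-1)^k\varphi^{(k)}\ge0$ on $(0,\infty)$ for all $k\ge0$. In particular, $\varphi$ is nonnegative and nonincreasing. The function $\varphi(u)=e^{-\lambda\sqrt u}$ is completely monotone, as one sees by induction on $k$, applying Leibniz's rule to $-\varphi'=\frac\lambda2u^{-1/2}\varphi$.

\begin{lemma}\label{step}
If $\varphi$ is completely monotone and $b>0$, there is a completely monotone $\psi$ such that
\[
\varphi(u)=\varphi(b)+(1-u/b)\,\psi(u)\qquad(u\ge0).
\]
\end{lemma}

\begin{proof}
For $u>0$ the identity holds with $\psi(u)=-b\int_0^1\varphi'\big(su+(1-s)b\big)\,\dd s$. Differentiation under the integral sign gives $(-1)^k\psi^{(k)}\ge0$. The identity itself shows that $\psi$ extends continuously to $u=0$.
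\end{proof}

\subsection{The interpolation formula}
Let $a_1,a_2,\ldots$ be a finite (possibly empty) or infinite sequence of positive numbers, with repetitions allowed, such that $\sum 1/a_n<\infty$. Put
\begin{equation}\label{Q}
Q(w)=\prod_n\Big(1-\frac w{a_n}\Big).
\end{equation}

\begin{proposition}\label{newton}
Let $\varphi$ be completely monotone with $\varphi(0)=1$, and let $a\ge0$. There are a real entire function $P$ and a nonincreasing function $r:[0,\infty)\to[0,1]$ such that
\begin{align}
|P(w)|&\le2\,Q(-|w|)&&(w\in\C),\label{growth}\\
\varphi(u)-P(u)&=Q(u)\,\{r(u)-r(a)\}&&(u\ge0).\label{error}
\end{align}
\end{proposition}

\begin{proof}
Starting from $\varphi_0=\varphi$, Lemma \ref{step} yields completely monotone functions $\varphi_n$ and numbers $c_n=\varphi_{n-1}(a_n)\ge0$ with
\begin{equation}\label{rec}
\varphi_{n-1}(u)=c_n+(1-u/a_n)\,\varphi_n(u).
\end{equation}
Writing $Q_n(w)=\prod_{j\le n}(1-w/a_j)$, with $Q_0=1$, we obtain Newton's formula
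\begin{equation}\label{finite}
\varphi(u)=\sum_{k=1}^nc_k\,Q_{k-1}(u)+Q_n(u)\,\varphi_n(u).
\end{equation}
At $u=0$ it reads $1=c_1+\dots+c_n+\varphi_n(0)$. Hence $\sum c_k\le1$ and $0\le\varphi_n\le1$.

Since $|Q_k(w)|\le Q(-|w|)$, the series $N(w)=\sum_kc_k\,Q_{k-1}(w)$ converges locally uniformly to a real entire function with $|N(w)|\le Q(-|w|)$. By \eqref{rec} we have $|\varphi_{n-1}(u)-\varphi_n(u)|\le c_n+u/a_n$, which is summable in $n$. So $\varphi_n$ converges pointwise to a nonincreasing function $r:[0,\infty)\to[0,1]$. (For a finite sequence of nodes, let $r$ be the last $\varphi_n$.) Now \eqref{finite} gives $\varphi=N+Qr$, and we take $P=N+r(a)\,Q$.
\end{proof}

\section{De Branges weights}\label{weights}

Until \S\ref{proof}, $E$ is any Hermite-Biehler function satisfying (P1) and (P2). We write $\sigma=\sigma_1$ for the measure $|E(x)|^{-2}\,\dd x$. Integrals without limits are taken over $\R$.

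\subsection{Preliminaries}\label{prelim}
We use the following classical facts, for functions that do not vanish identically.
\begin{enumerate}
\item[(F1)] (Krein \cite{Kr}.) For an entire function $F$, both $F$ and $F^*$ are of bounded type in $\U$ if and only if $\tau(F)<\infty$ and $\int\log^+|F(x)|\,(1+x^2)^{-1}\,\dd x<\infty$. In that case $\tau(F)=\max\{v(F),v(F^*)\}$.
\smallskip
\item[(F2)] (Nevanlinna's factorization; see \cite[Theorems 9 and 10]{B}.) Mean type is additive on products of functions of bounded type. If $G$ is analytic near $\overline\U$ and of bounded type in $\U$ with $v(G)\le0$, then $\log|G|$ is at most the Poisson integral of its boundary values.
\smallskip
\item[(F3)] (See \cite[Chapter 11]{D}.) Let $H^1$ be the space of analytic functions $G$ on $\U$ with $\sup_{y>0}\int|G(x+iy)|\,\dd x<\infty$. Every $G\in H^1$ satisfies
\[
\int G(x)\,\dd x=0\qquad\text{and}\qquad\int G(x)\,\frac{y^2}{x^2+y^2}\,\dd x=\pi y\,G(iy)\quad(y>0).
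\]
\end{enumerate}
Since $|E^*/E|<1$ in $\U$, the function $E^*$ is of bounded type and $v(E^*)\le v(E)$. Thus (F1) applies to $E$ and gives $\tau(E)=v(E)$.

\smallskip

The inequality $|A+iB|<|A-iB|$ in $\U$ shows that $A$ and $B$ have only real zeros, and that $B/A$ and $-A/B$ map $\U$ into $\U$. These two quotients are real on $\R$, so each has a positive derivative at every real point where it is analytic. By (P2), $A$ and $B$ have no common zero. Since $\pi K(x,x)=A^2\,(B/A)'=B^2\,(-A/B)'$, it follows that $K(x,x)>0$ on $\R$, and that the zeros of $A$ and $B$ are simple.

\begin{lemma}\label{hardy}
If $F$ is real entire, $\tau(F)\le2\tau(E)$ and $F\in L^1(\sigma)$, then $F/E^2\in H^1$.
\end{lemma}

\begin{proof}
We may assume that $F\not\equiv0$. Let $G=F/E^2$, which is analytic near $\overline\U$ and integrable on $\R$. As in \cite{HV,CL}, the bound $\log^+|F|\le|G|+2\log^+|E|$ and (F1) show that $F$ is of bounded type, with $v(F)=\tau(F)\le2v(E)$. Hence $G$ is of bounded type and $v(G)\le0$. By (F2) and Jensen's inequality, $|G|$ is at most the Poisson integral of its boundary values. Therefore $\int|G(x+iy)|\,\dd x\le\int|G(x)|\,\dd x$ for all $y>0$.
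\end{proof}

\subsection{Deforming the weight}
Recall the measures $\sigma_t$ from \eqref{sigma}, and let $\omega_y(x)=x^2/(x^2+y^2)$.

\begin{lemma}\label{invariance}
Let $F$ be as in Lemma \ref{hardy}. For $0<t\le1$ and $y>0$ we have
\begin{gather}
\int F\,\dd\sigma_t=\int F\,\dd\sigma,\label{inv1}\\
\left|\int F\,\omega_y\,\dd\sigma_t-\int F\,\omega_y\,\dd\sigma\right|\le\pi y\,\frac{|F(iy)|}{|A(iy)|^2}.\label{inv2}
\end{gather}
\end{lemma}

\begin{proof}
Let $E_t=A-itB=\frac{1+t}2E+\frac{1-t}2E^*$. Then $|E_t|\ge t|E|$ on $\overline\U$. Consequently $\sigma_t\le t^{-1}\sigma$, and $G=F/(EE_t)$ belongs to $H^1$ by Lemma \ref{hardy}. On the real line,
\[
\frac1{A^2+B^2}-\frac t{A^2+t^2B^2}=\frac{(1-t)(A^2-tB^2)}{|E|^2\,|E_t|^2}=(1-t)\,\re\frac1{EE_t},
\]
so that $F\,(\dd\sigma-\dd\sigma_t)=(1-t)\,\re G\,\dd x$. Now (F3) gives \eqref{inv1}, and it shows that the left side of \eqref{inv2} equals $(1-t)\,\pi y\,|\re G(iy)|$. Finally, in $\U$ we have $\re(E_t/A)=1+t\,\im(B/A)\ge1$. Thus $|E_t|$ and $|E|=|E_1|$ are both at least $|A|$, and \eqref{inv2} follows.
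\end{proof}

\begin{lemma}\label{local}
If $h:\R\to\R$ is continuous, $R>0$ and $A(\pm R)\ne0$, then
\[
\lim_{t\to0}\int_{-R}^Rh\,\dd\sigma_t=\sum_{\substack{A(\xi)=0\\|\xi|<R}}\frac{h(\xi)}{K(\xi,\xi)}.
\]
\end{lemma}

\begin{proof}
The density of $\sigma_t$ is at most $t/A^2$, so it tends to $0$ uniformly on compact sets that contain no zero of $A$. Near a zero $\xi$ use the variable $s=-A(x)/B(x)$, for which $\dd s=\pi K(x,x)B(x)^{-2}\,\dd x$. Then
\[
h(x)\,\dd\sigma_t(x)=\frac{h(x)}{K(x,x)}\cdot\frac{t\,\dd s}{\pi(s^2+t^2)}.
\]
The last factor is the Poisson kernel, which concentrates at $s=0$, that is, at $x=\xi$.
\end{proof}

\begin{proposition}\label{criterion}
Let $f\in L^1(\sigma)$ be continuous and nonnegative. Let $F$ be a real entire function that agrees with $f$ at the zeros of $A$. Suppose that, for some constant $C$ and all $z\in\C$ and $x\in\R$ of large modulus,
\begin{equation}\label{bounds}
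|F(z)|\le C\,\frac{|A(i|z|)|^2}{|z|^2}\qquad\text{and}\qquad|f(x)-F(x)|\le C\,\frac{A(x)^2}{x^2}.
\end{equation}
Then $\tau(F)\le2\tau(E)$, $F\in L^1(\sigma)$, and
\begin{equation}\label{limit}
\int F\,\dd\sigma=\lim_{t\to0}\int f\,\dd\sigma_t=\sum_{A(\xi)=0}\frac{f(\xi)}{K(\xi,\xi)}.
\end{equation}
\end{proposition}

\begin{proof}
The first bound in \eqref{bounds} gives $\tau(F)\le2\tau(A)\le2\tau(E)$. Let $R$ be large, with $A(\pm R)\neq0$. Since $A^2\,\dd\sigma_t\le t\,\dd x$, the second bound gives
\[
\int_{|x|>R}|f-F|\,\dd\sigma_t\le\frac{2Ct}R.
\]
Taking $t=1$, we see that $F\in L^1(\sigma)$. Letting $t\to0$ and applying Lemma \ref{local} to $h=|f-F|$, which vanishes at the zeros of $A$, we get
\begin{equation}\label{close}
\lim_{t\to0}\int|f-F|\,\dd\sigma_t=0.
\end{equation}
Together with \eqref{inv1}, this proves the first equality in \eqref{limit}.

It remains to check that no mass escapes to infinity. We use in turn the equality just proved and Lemma \ref{local}, the inequality $2\omega_R(x)\ge1$ for $|x|>R$, the limit \eqref{close}, and \eqref{inv2} with the first bound in \eqref{bounds}. They give
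\begin{align*}
\int F\,\dd\sigma-\sum_{\substack{A(\xi)=0\\|\xi|<R}}\frac{f(\xi)}{K(\xi,\xi)}
&=\lim_{t\to0}\int_{|x|>R}f\,\dd\sigma_t
\le2\limsup_{t\to0}\int f\,\omega_R\,\dd\sigma_t\\
&=2\limsup_{t\to0}\int F\,\omega_R\,\dd\sigma_t
\le2\int|F|\,\omega_R\,\dd\sigma+\frac{2\pi C}R.
\end{align*}
The left side is nonnegative, because $f\ge0$. The right side tends to $0$ as $R\to\infty$, by dominated convergence. This proves the second equality in \eqref{limit}.
\end{proof}

The function $iE=B+iA$ is also a Hermite-Biehler function satisfying (P1) and (P2). It has the same type, the same measure $\sigma$ and the same $K(x,x)$ as $E$, and its pair of real entire functions is $(B,-A)$. Hence all of the above remains true with $A$ replaced by $B$ and $\sigma_t$ replaced by
\[
\dd\widetilde\sigma_t(x)=\frac{t\,\dd x}{B(x)^2+t^2A(x)^2}.
\]

\subsection{Proof of Theorem \ref{main}}\label{proof}
Let $f(x)=e^{-\lambda|x|}=\varphi(x^2)$, where $\varphi(u)=e^{-\lambda\sqrt u}$. By (P3), $A$ is even and $B$ is odd. Thus $B(0)=0$, while $A(0)\ne0$ and $B'(0)\ne0$. The functions $A(\sqrt w)$ and $B(\sqrt w)/\sqrt w$ are entire of order at most $1/2$, so Hadamard's theorem gives
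\[
A(z)=A(0)\prod_j\Big(1-\frac{z^2}{\alpha_j^2}\Big)\qquad\text{and}\qquad B(z)=B'(0)\,z\prod_j\Big(1-\frac{z^2}{\beta_j^2}\Big).
\]
Here $\alpha_j$ and $\beta_j$ are the positive zeros in increasing order, and $\sum\alpha_j^{-2}$ and $\sum\beta_j^{-2}$ converge.

\subsubsection{Existence}
We begin with the minorant. If $A$ has no zeros, then it is constant, and $L_\lambda=0$ is a minorant that satisfies the hypotheses of Proposition \ref{criterion}. Otherwise, apply Proposition \ref{newton} with
\[
Q(z^2)=\frac{A(z)^2}{A(0)^2\,(1-z^2/\alpha_1^2)}\qquad\text{and}\qquad a=\alpha_1^2,
\]
so that the nodes are $\alpha_1^2,\alpha_2^2,\alpha_2^2,\alpha_3^2,\alpha_3^2,\ldots$, and set $L_\lambda(z)=P(z^2)$. By \eqref{error},
\[
f(x)-L_\lambda(x)=Q(x^2)\,\{r(x^2)-r(\alpha_1^2)\}.
\]
Both factors on the right are nonnegative for $|x|\le\alpha_1$ and nonpositive for $|x|\ge\alpha_1$. Hence $L_\lambda\le f$ on $\R$, with equality at the zeros of $A$. The bounds \eqref{bounds} follow from \eqref{growth} and $|f(x)-L_\lambda(x)|\le|Q(x^2)|$.

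\smallskip

For the majorant, apply Proposition \ref{newton} with
\[
Q(z^2)=\frac{B(z)^2}{B'(0)^2\,z^2}\qquad\text{and}\qquad a=0,
\]
and set $M_\lambda(z)=P(z^2)$. This time
\[
M_\lambda(x)-f(x)=Q(x^2)\,\{r(0)-r(x^2)\}\ge0,
\]
with equality at all zeros of $B$, including the origin. The bounds \eqref{bounds}, with $B$ in place of $A$, follow as before.

\smallskip

By Proposition \ref{criterion}, applied to $E$ and to $iE$, the functions $L_\lambda$ and $M_\lambda$ have exponential type at most $2\tau(E)$, and
\begin{align}
\int L_\lambda\,\dd\sigma&=\lim_{t\to0}\int f\,\dd\sigma_t=\sum_{A(\xi)=0}\frac{f(\xi)}{K(\xi,\xi)},\label{valueL}\\
\int M_\lambda\,\dd\sigma&=\lim_{t\to0}\int f\,\dd\widetilde\sigma_t=\sum_{B(\xi)=0}\frac{f(\xi)}{K(\xi,\xi)},\label{valueM}
\end{align}
all of these quantities being finite.

\subsubsection{Optimality}
Let $L$ and $M$ be as in the statement; in particular they are real entire. Since $L\le f\in L^1(\sigma)$, either $\int L\,\dd\sigma=-\infty$, and \eqref{minor} is trivial, or $L\in L^1(\sigma)$. Likewise we may assume that $M\in L^1(\sigma)$. Then \eqref{inv1}, for $E$ and for $iE$, gives
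\[
\int L\,\dd\sigma=\int L\,\dd\sigma_t\le\int f\,\dd\sigma_t
\qquad\text{and}\qquad
\int M\,\dd\sigma=\int M\,\dd\widetilde\sigma_t\ge\int f\,\dd\widetilde\sigma_t
\]
for $0<t\le1$. Letting $t\to0$ and using \eqref{valueL} and \eqref{valueM}, we obtain \eqref{minor} and \eqref{major}. \qed

\medskip

\noindent{\it Remark.} When $A$ is not constant, the proof applies to every $f\in L^1(\sigma)$ of the form $f(x)=\varphi(x^2)$, with $\varphi$ completely monotone and $\varphi(0)=1$. When $A$ is constant, it needs in addition only that $f(x)=O(x^{-2})$. The choice $\varphi(u)=e^{-\pi\lambda u}$ gives the Gaussian theorem \cite[Theorem 1]{CL2}, again without (P4).

\end{document}
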